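# Continuous orbit equivalence and unital shift equivalence: a classification and two dynamical descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix and Ruiz proved that unital shift equivalence implies continuous orbit equivalence of one-sided shifts of finite type. We replace this sufficient condition by necessary and sufficient ones, with no irreducibility assumption. Continuous orbit equivalence is flow equivalence after adjoining one vertex. It is decidable, and it is generated by out-splitting and unital reduction. We also describe unital shift equivalence dynamically, and we show that primitive matrices whose one-sided shifts have conjugate higher powers need not be strong shift equivalent.

## 1. Introduction

### Terminology

We identify a square matrix $A$ over $\mathbb N=\{0,1,\dots\}$ with its directed graph, with vertex set $V_A$. Its one-sided edge shift is $(X_A,\sigma)$. A path $\alpha$ starts at $s(\alpha)$ and ends at $r(\alpha)$. Vectors are rows: $\mathbf 1$ is the all-ones vector, $e_v$ is a basis vector, and $A_v$ is row $v$ of $A$. The Bowen–Franks group is $\mathrm{BF}(A)=\mathbb Z^{V_A}/\mathbb Z^{V_A}(I-A)$.

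A *component* is a strongly connected component containing a cycle. It is *cyclic* if it is a single cycle, and *initial* if no other component reaches it. A matrix is *essential* if it has no zero rows or columns. Flow equivalence of matrices means flow equivalence of their two-sided shifts.

A *shift equivalence* of lag $\ell\ge1$ is a pair of $\mathbb N$-matrices $(R,S)$ with $RS=A^\ell$, $SR=B^\ell$, $AR=RB$ and $SA=BS$. It is *unital* if $\mathbf 1RB^m=\mathbf 1B^{m+k}$ for some $m,k\ge0$.

A homeomorphism $h:X_A\to X_B$ is a *continuous orbit equivalence* if
$$\sigma^{l(x)}h(x)=\sigma^{k(x)}h(\sigma x)$$
for continuous $k,l:X_A\to\mathbb N$, and likewise for $h^{-1}$. It is a *Matsumoto eventual conjugacy* if, for both $h$ and $h^{-1}$, one can take $k$ constant and $l=k+1$. The shifts have *conjugate higher powers* [BFF] if $X_{A^n}$ and $X_{B^n}$ are conjugate for all large $n$.

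If the vertex $w$ has no loop, its *elimination* $A/w$ is the matrix on $V_A\setminus\{w\}$ given by
$$(A/w)(i,j)=A(i,j)+A(i,w)A(w,j).$$
We use two moves from [ER] on matrices with no zero rows.

* **(O)** *Out-splitting* replaces $DE$ by $ED$. Here $D$ is a division matrix, that is, a $0$–$1$ matrix with exactly one $1$ in each column and no zero row.
* **(R+)** *Unital reduction* at a loopless vertex $w$ replaces $A$ by $A/w$ together with a new vertex that receives no edges and has row $A_w$.

### Previous results

Matsumoto and Matui [MM] classified irreducible shifts of finite type up to continuous orbit equivalence. In the reducible case, flow equivalence is necessary, by Carlsen, Eilers, Ortega and Restorff [CEOR]. An algebraic condition, $\mathsf{SL}_+$ equivalence, is sufficient, by Arklint, Eilers and Ruiz [AER]. Building on this and on Boyle [Bo24], Brix and Ruiz proved that unital shift equivalence implies continuous orbit equivalence [BR, Theorem 5.2]. They left four problems open.

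1. Does continuous orbit equivalence imply $\mathsf{SL}_+$ equivalence?
2. Is it generated by (O), (R+) and balanced in-splits? This is [BR, Question 5.1], a case of a conjecture in [ER].
3. Is there a dynamical description of unital shift equivalence?
4. Do conjugate higher powers imply balanced strong shift equivalence, or at least strong shift equivalence? This is [BR, Question 4.9].

Since then, Jeandel [J] has shown that Ashley's matrix, the test case for problem 4, is strong shift equivalent to $(2)$. Bilich and Dor-On [BD] have shown that unital shift equivalence does not imply graded isomorphism of Leavitt path algebras. To my knowledge, the four problems have remained open.

### New results

For a vector $m\ge0$ put
$$A[m]=\begin{pmatrix}1&m\\0&A\end{pmatrix}.$$

**Theorem A.** *For square $\mathbb N$-matrices $A,B$ with no zero rows, the following are equivalent.*

1. *$X_A$ and $X_B$ are continuously orbit equivalent.*
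2. *$A[\mathbf 1]$ and $B[\mathbf 1]$ are flow equivalent.*
3. *Some sequence of eliminations and their inverses leads from $A$ to $B$ and carries $[\mathbf 1]\in\mathrm{BF}(A)$ to $[\mathbf 1]\in \mathrm{BF}(B)$.*
4. *$A$ can be transformed into $B$ by* (O), (R+) *and their inverses.*

*When these hold, the orbit equivalence can be chosen to preserve eventually periodic points.*

This solves problem 2 and shows that balanced in-splits are not needed.

**Corollary 1.** *The conditions of Theorem A hold whenever there is a shift equivalence $(R,S)$ from $A$ to $B$ with $[\mathbf 1R]=[\mathbf 1]$ in $\mathrm{BF}(B)$.*

This contains [BR, Theorem 5.2], and its hypothesis is strictly weaker. For example, the matrices of [BR, Example 3.5(1),(3)] are shift equivalent with trivial Bowen–Franks group, but are not unitally shift equivalent.

**Corollary 2.** *Continuous orbit equivalence of one-sided shifts of finite type is decidable.*

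Corollary 3, in Section 4, answers problem 1 in stabilised form: stabilised $\mathsf{SL}_+$ equivalence is a complete invariant. The next two theorems give two answers to problem 3.

**Theorem B.** *Matrices $A,B$ with no zero rows are unitally shift equivalent if and only if $X_{A^n}$ and $X_{B^n}$ are Matsumoto eventually conjugate for all large $n$.*

**Theorem C.** *Let $A,B$ have no zero rows and no cyclic components.*

1. *They are shift equivalent if and only if they are strong shift equivalent, respectively, to essential matrices $A',B'$ such that $X_{A'}$ and $X_{B'}$ have conjugate higher powers.*
2. *They are unitally shift equivalent if and only if $X_A,X_B$ are Matsumoto eventually conjugate, respectively, to shifts $X_{A''},X_{B''}$ that have conjugate higher powers.*

On this class, then, unital shift equivalence is exactly the equivalence relation generated by the two notions of one-sided eventual conjugacy. It follows that both parts of problem 4 have a negative answer.

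**Corollary 4.** *There are primitive matrices that are not strong shift equivalent but whose one-sided shifts have conjugate higher powers.*

We do not treat the conjecture of [ER] for graphs with sinks or infinite emitters. We do not know whether Theorem C holds in the presence of cyclic components.

Three ideas are borrowed. That an off-diagonal block records a Bowen–Franks class goes back to Cuntz [Cu] and Huang [Hu]. Recording the unit by sources is from [AER, ER]. The root-of-unity step in Theorem B is that of Kim and Roush; see [LM, Theorem 7.5.15].

## 2. Eliminations

In this section matrices are non-nilpotent and may have zero rows. For a loopless vertex $w$ of $C$ and a vector $m$, put
$$(m/w)(j)=m(j)+m(w)C(w,j).$$
The map $m\mapsto m/w$ induces an isomorphism $\mathrm{BF}(C)\to\mathrm{BF}(C/w)$, since it uses the relation $e_w=C_w$ to remove the generator $e_w$. Elimination preserves the components, their reachability order, and whether each is cyclic.

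If a set of vertices contains no cycle, its members can be eliminated one at a time. The resulting matrix and map count paths through that set, so they do not depend on the order of elimination.

A *chain* is a finite sequence of eliminations, inverse eliminations and relabellings. We write $(C,\xi)\approx(C',\xi')$ if some chain carries $\xi\in\mathrm{BF}(C)$ to $\xi'\in\mathrm{BF}(C')$. Eliminating either half of $\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$, with the vector $(m,0)$, shows that
$$(RS,[m])\approx(SR,[mR]).\tag{2.1}$$

By Parry and Sullivan [PS], flow equivalence is generated by the steps $RS\to SR$ and by expansions. An expansion inserts a new edge $v\to v'$ and transfers the old outgoing edges of $v$ to $v'$, so it is an inverse elimination. Hence flow equivalent matrices are joined by a chain.

**Lemma 2.1.** *Let $A,B$ have no zero rows and let $m\ge0$. If $A[\mathbf 1]$ and $B[m]$ are flow equivalent, then $(A,[\mathbf 1])\approx(B,[m])$.*

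*Proof.* Take a chain from $A[\mathbf 1]$ to $B[m]$. The adjoined loop of $A[\mathbf 1]$ reaches every component. So every matrix $C$ in the chain has a unique component $c$ reaching all components, and $c$ is cyclic. In $B[m]$ it must be the adjoined loop, since no other component reaches that loop.

Let $V^-$ be the set of vertices of $C$ that cannot reach $c$. No edge leaves $V^-$. Let $C^-$ be the restriction of $C$ to $V^-$, and let $m_C$ be the restriction of $\sum_{v\in c}C_v$ to $V^-$. Consider the elimination of a vertex $w$.

* If $w\in V^-$, then $(C^-,m_C)$ becomes $(C^-/w,\;m_C/w)$.
* If $w\in c$, its predecessor on $c$ takes over its edges into $V^-$. The pair is unchanged.
* Otherwise no edge from $c\cup V^-$ ends at $w$. The pair is again unchanged.

The first pair is $(A,\mathbf 1)$ and the last is $(B,m)$. ∎

## 3. Proof of Theorem A

### (1) ⇒ (2) ⇒ (3)

Let $c$ be the adjoined loop of $A[\mathbf 1]$ and $f_v$ the adjoined edge ending at $v$. For $x\in X_A$ write $(0,x)=x$, and $(n,x)=c^{n-1}f_{s(x)}x$ for $n\ge1$. This identifies $X_{A[\mathbf 1]}$ with the one-point compactification of $\mathbb N\times X_A$, the extra point being $c^\infty$. The shift is given by $\sigma(0,x)=(0,\sigma x)$ and $\sigma(n,x)=(n-1,x)$ for $n\geq1$.

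Extend a continuous orbit equivalence $h:X_A\to X_B$ by
$$\hat h(n,x)=(n,hx),\qquad \hat h(c^\infty)=c^\infty.$$
This homeomorphism satisfies $\hat h\sigma=\sigma\hat h$ off the clopen set $\{0\}\times X_A$, and similarly for its inverse. So it is a continuous orbit equivalence.

By [CEOR, Theorem 4.1], continuously orbit equivalent shifts of finite type, reducible or not, have flow equivalent two-sided shifts. This gives (2). Lemma 2.1 gives (2) ⇒ (3).

### (4) ⇒ (1)

Out-splitting induces a one-sided conjugacy. For (R+) at $w$, let $h$ replace each two-edge path $ef$ through $w$ by the corresponding new edge $[ef]$. If the first edge of a point leaves $w$, replace it by its copy at the new vertex. Then $h$ is a homeomorphism preserving eventually periodic points.

If the first edge of $x$ ends at $w$, then $\sigma hx=\sigma h\sigma x$. Otherwise $\sigma hx=h\sigma x$. If the first edge of $y$ is some $[ef]$, then $\sigma^2h^{-1}y=h^{-1}\sigma y$. Otherwise $\sigma h^{-1}y=h^{-1}\sigma y$. This proves (1) and the last sentence of the theorem.

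### (3) ⇒ (4)

Write $\sim$ for the equivalence relation generated by (O) and (R+). Let $A$ have no zero rows and let $m\ge\mathbf 1$. Form $\Gamma(A,m)$ by adding, for each vertex $v$, exactly $m(v)-1$ sources, each emitting a single edge to $v$. Thus $\Gamma(A,\mathbf 1)=A$. By (O), any source can be split into sources emitting one edge each. We use this without comment.

**Lemma 3.1.**

(a) *If $w$ has no loop, then $\Gamma(A,m)\sim\Gamma(A/w,m/w)$.*

(b) *If $A=DE$ with $D$ a division matrix, then $\Gamma(A,m)\sim\Gamma(ED,mD)$.*

(c) *If $m(v)\ge2$, then $\Gamma(A,m)\sim\Gamma(A,m+A_v-e_v)$.*

(d) *Suppose $i$ has a loop and an edge to $j\ne i$. Let $A^*$ be obtained by adding column $i$ of $A-I$ to column $j$ of $A$. Then $\Gamma(A,m)\sim\Gamma(A^*,m+m(i)e_j)$.*

*Proof.* (a) Apply (R+) at $w$. The $m(w)-1$ sources attached to $w$ and the one new source all have row $A_w$.

(b) Perform the same out-splitting in $\Gamma(A,m)$.

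(c) Let $u$ be an added source attached to $v$. Form a graph $G$ by redirecting to $u$ every edge of $\Gamma(A,m)$ that ends at $v$, including loops, except the edge $u\to v$. Neither $u$ nor $v$ has a loop in $G$. Applying (R+) at $u$ gives $\Gamma(A,m)$. Applying (R+) at $v$ gives $\Gamma(A,m-e_v)$, with $u$ in the role of $v$, together with a source with row $A_v$.

(d) Use (b) to split off from $i$ a vertex $i'$ that emits only one edge, to $j$. Then eliminate $i'$ by (a). ∎

Call $A$ *reduced* if every vertex lies on a cycle and every initial cyclic component is a single vertex. Call these vertices *roots*. The only edge entering a root $c$ is its loop. Hence column $c$ of $I-A$ vanishes, and $\xi(c)\in\mathbb Z$ is well defined for $\xi\in\mathrm{BF}(A)$.

Call $\xi$ *admissible* if $\xi(c)\ge1$ for every root $c$. Call $m\ge\mathbf 1$ *rich* if $m(v)\ge2$ at every non-root $v$.

**Lemma 3.2.** *Let $A$ be reduced. Every admissible class $\xi$ has a rich representative $m$, and the $\sim$-class of $\Gamma(A,m)$ does not depend on which one is chosen.*

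*Proof.* To *fire* $v$ means to add $A_v-e_v$ to $m$. This does not change $[m]$. By Lemma 3.1(c), it preserves the class of $\Gamma(A,m)$ if $m(v)\ge2$. It also does so if $v$ is a root with $m(v)=1$: apply Lemma 3.1(d) once for each non-loop edge leaving $v$, noting that $A^*=A$. Call these firings *legal*.

Let $v$ be a non-root. Its component is non-cyclic or non-initial. So there are a simple cycle $\gamma$ and an edge $e\notin\gamma$ starting on $\gamma$ such that $r(e)$ reaches $v$.

Starting from any rich $m$, fire each vertex of $\gamma$ once. These firings are legal, and the net change is at least $e_{r(e)}$ in every coordinate. Next fire successively the vertices of a path from $r(e)$ to $v$, omitting the last. These firings are legal too. The total change $z_v$ is independent of $m$ and satisfies $z_v\ge e_v$.

The vector $z=\sum_v z_v$ is nonnegative, positive off the roots, and zero in $\mathrm{BF}(A)$. Adding a large multiple of $z$ makes any representative of an admissible class rich. Moreover $\Gamma(A,m)\sim\Gamma(A,m+Nz)$ for rich $m$ and all $N\ge0$.

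Let $m,m'$ be rich with $[m]=[m']$. Write $m'-m$ as a finite sum of terms $\pm(A_v-e_v)$, and add these one at a time to $m+Nz$. For large $N$ every intermediate vector is rich, since root coordinates never change. Each step is then a legal firing or its inverse. Hence $\Gamma(A,m+Nz)\sim\Gamma(A,m'+Nz)$. ∎

Denote the $\sim$-class in Lemma 3.2 by $\Phi(A,\xi)$. If $c$ is a root with an edge to $j\neq c$, Lemma 3.1(d) gives
$$\Phi(A,\xi)=\Phi\big(A,\ \xi+\xi(c)[e_j]\big).\tag{3.1}$$

**Extending $\Phi$.** Let $C$ be any non-nilpotent matrix and let $\xi\in\mathrm{BF}(C)$. Eliminate all vertices that lie on no cycle, and then all but one vertex of each initial cyclic component. This gives a reduced matrix $C^\circ$ and a class $\xi^\circ$. When $\xi^\circ$ is admissible, set $\Phi(C,\xi)=\Phi(C^\circ,\xi^\circ)$.

We check that the choice of retained vertices does not matter. After the first stage, an initial cycle $c_0\to c_1\to\dots\to c_0$ receives no edges from outside. Let the vector $y_i$ count the edges leaving the cycle at $c_i$. Whichever vertex is retained, it becomes a root $c$ with row $e_c+\sum_iy_i$. So $C^\circ$ is unambiguous, and $\sum_i[y_i]=0$.

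Retaining $c_0$ sends $e_{c_i}$ to the class of $e_c+\sum_{k\ge i}y_k$. Retaining $c_1$ instead adds $[y_0]$ to each of these classes. It therefore replaces $\xi^\circ$ by $\xi^\circ+\xi^\circ(c)[y_0]$. This does not affect admissibility, and by (3.1) it does not affect $\Phi$.

**Invariance along chains.** Consider an elimination $C\to C/w$.

If $w$ lies on no cycle, or lies in an initial cyclic component, choose the retained vertices different from $w$. Then the two pairs have the same reduced pair.

Otherwise $w$ is a loopless vertex of $C^\circ$, and $(C/w)^\circ=C^\circ/w$. The map $m\mapsto m/w$ preserves root coordinates and richness, so Lemma 3.1(a) applies.

Thus both admissibility and $\Phi$ are invariant under $\approx$.

**Conclusion.** Start from $(A,\mathbf 1)$ and apply Lemma 3.1 in three stages.

1. Eliminate loopless vertices until every vertex has a loop.
2. If a vertex has at least two loops and no other incoming edge, out-split it in two, giving each part at least one of the loops. Every vertex still has a loop, and now every non-root $j$ receives an edge from some $i\ne j$.
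3. Apply (d) once for each non-root $j$. This removes no edges and increases $m(j)$.

We obtain a reduced $A_1$ and a rich $m_1$ with $A\sim\Gamma(A_1,m_1)$. By (2.1), also $(A,[\mathbf 1])\approx(A_1,[m_1])$. Therefore $\Phi(A,[\mathbf 1])$ is the $\sim$-class of $A$. The same holds for $B$, so (3) implies $A\sim B$. ∎

## 4. Consequences

**Proof of Corollary 1.** Let $\ell$ be the lag and put $x=\mathbf 1(I+A+\dots+A^{\ell-1})$. We have
$$x+\mathbf 1A^\ell=\mathbf 1+xA,\qquad xR=\mathbf 1R(I+B+\dots+B^{\ell-1}).$$
These identities show that
$$\begin{pmatrix}1&0\\0&R\end{pmatrix},\qquad\begin{pmatrix}1&x\\0&S\end{pmatrix}$$
form a shift equivalence from $A[\mathbf 1]$ to $B[\mathbf 1R]$. Shift equivalent non-nilpotent matrices are flow equivalent [Bo24, Theorem 1.1]. Lemma 2.1 now gives $(A,[\mathbf 1])\approx(B,[\mathbf 1R])=(B,[\mathbf 1])$. ∎

**Proof of Corollary 2.** Flow equivalence of shifts of finite type is decidable [BS]. Apply this to condition (2) of Theorem A. ∎

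For the algebraic classification, consider matrices $A,B$ with a loop at every vertex. A *stable $\mathsf{SL}$ equivalence* consists of:

* an isomorphism of their posets of components that matches the cyclic components;
* enlargements $M_A,M_B$ of $I-A,I-B$, obtained by adding identity summands to non-cyclic diagonal blocks;
* integer matrices $U,V$, block triangular with respect to the poset and with diagonal blocks of determinant $1$, such that $UM_AV=M_B$.

By [Bo02, Theorem 3.1], such an equivalence exists if and only if $A$ and $B$ are flow equivalent. By Lemma 3.1(a), every matrix with no zero rows can be moved to the form in the next statement.

**Corollary 3.** *Let $A,B$ have a loop at every vertex, and let $m,m'\ge\mathbf 1$. The shifts of $\Gamma(A,m)$ and $\Gamma(B,m')$ are continuously orbit equivalent if and only if there is a stable $\mathsf{SL}$ equivalence with $[mV]=[m']$ in $\mathrm{BF}(B)$. Here $m$ and $m'$ are padded with zeros.*

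After transposing and writing $m=\mathbf 1+v_A$ and $m'=\mathbf 1+v_B$, this is the stabilised form of the $\mathsf{SL}_+$ equivalence in [BR].

*Proof.* Eliminating the former sources turns $\Gamma(A,m)[\mathbf 1]$ into $A[m]$, and this is a flow equivalence. By Theorem A and Boyle's theorem, the shifts are continuously orbit equivalent exactly when $A[m]$ and $B[m']$ are stably $\mathsf{SL}$ equivalent.

The adjoined loops are the least elements of the two posets, and they are cyclic. So such an equivalence has the form
$$\begin{pmatrix}1&y\\0&U\end{pmatrix}\begin{pmatrix}0&-m\\0&M_A\end{pmatrix}\begin{pmatrix}1&x\\0&V\end{pmatrix}=\begin{pmatrix}0&-m'\\0&M_B\end{pmatrix}.$$
This says that $UM_AV=M_B$ and $mV-m'=yU^{-1}M_B$, where $y$ is an arbitrary integer vector. ∎

## 5. Proof of Theorem B

A strong shift equivalence (SSE) from $C_0$ to $C_\ell$ is a sequence of steps $C_{i-1}=R_iS_i$, $C_i=S_iR_i$. We call $R_1\cdots R_\ell$ its *matrix*.

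**Lemma 5.1.** *Suppose an SSE from $A$ to $B$ has matrix $R$, and $\mathbf 1RB^m=\mathbf 1B^k$ for some $m,k\ge0$. Then $X_A$ and $X_B$ are Matsumoto eventually conjugate.*

*Proof.* After appending $m$ steps $(B,I)$, we may assume $m=0$.

For one step, identify the edges of $R_iS_i$ and of $S_iR_i$ with two-edge paths in the bipartite graph of $R_i$ and $S_i$. Deleting the first bipartite edge gives maps between the two shift spaces, in both directions, whose composites are the shifts.

Composing over all steps gives shift-commuting maps $\varphi:X_A\to X_B$ and $\psi:X_B\to X_A$ with $\psi\varphi=\sigma^\ell$. It also gives a homeomorphism
$$X_A\cong\bigsqcup_{j\in V_B}\{1,\dots,(\mathbf 1R)(j)\}\times\{y\in X_B:s(y)=j\}$$
whose second coordinate is $\varphi$. Since $\mathbf 1R=\mathbf 1B^k$, the space $X_B$ has the same description, with second coordinate $\sigma^k$.

So there is a homeomorphism $h:X_A\to X_B$ with $\sigma^kh=\varphi$. Both $\sigma^kh$ and $\sigma^\ell h^{-1}=\psi\sigma^k$ commute with the shifts, as required. ∎

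Now let $(R,S)$ be a shift equivalence of lag $\ell$ with $\mathbf 1RB^m=\mathbf 1B^{m+k}$, and let $n\ge\ell$. The pair $(R,SA^{n-\ell})$ is a step from $A^n$ to $B^n$. Follow it by $j$ steps $(B,B^{n-1})$, where $j\ge m$ and $n$ divides $j+k$. The resulting SSE has matrix $RB^j$, and
$$\mathbf 1RB^j=\mathbf 1(B^n)^{(j+k)/n}.$$
By Lemma 5.1, $X_{A^n}$ and $X_{B^n}$ are Matsumoto eventually conjugate.

For the converse, let $(G_A,G_A^+,\theta_A,u_A)$ be the unital dimension data. They classify $A$ up to unital shift equivalence [BR, Proposition 3.2]. They are invariant under Matsumoto eventual conjugacy, by [Br] and [BR, Proposition 4.1]. The data of $A^n$ are $(G_A,G_A^+,\theta_A^n,u_A)$.

Consider the operator $L(Y)=\theta_BY\theta_A^{-1}$ on the finite-dimensional space $\mathrm{Hom}(G_A\otimes\mathbb C,G_B\otimes\mathbb C)$. Choose a large prime $n$ such that no eigenvalue of $L$ is a nontrivial $n$th root of unity. By hypothesis there is a unital order isomorphism $\Theta:G_A\to G_B$ with $L^n\Theta=\Theta$.

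Since $1+L+\dots+L^{n-1}$ is invertible, $L\Theta=\Theta$. Dimension groups are torsion-free, so $\Theta\theta_A=\theta_B\Theta$ on $G_A$. Hence $A$ and $B$ are unitally shift equivalent. ∎

## 6. Proof of Theorem C

The plan is to recode a set of disjoint blocks in the shift of $A$ by means of the identity $A^h=RB^{h-\ell}S$, and to do the opposite in the shift of $B$. We choose the numbers of recoded blocks so that high powers of the two new graphs have a common out-amalgamation.

### 6.1 Towers with prescribed counts

Let $A$ be essential with no cyclic components. Let $d$ be a common multiple of the periods of its components, and let $\Lambda\subset(1,\infty)$ be the set of their spectral radii. We use the following standard consequence of Perron–Frobenius theory [FS].

> **(PF)** Along each residue class of $n$ modulo $d$, the entry $A^n(i,j)$ is either eventually zero or asymptotic to $cn^\kappa\rho^n$, with $c>0$, $\kappa\in\mathbb N$ and $\rho\in\Lambda$.

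For a polynomial $q=\sum_k c_kz^k$ and $N\ge\deg q$, write $A^Nq(A^{-1})$ for $\sum_k c_kA^{N-k}$.

**Lemma 6.1.** *Let $H\ge2$ be coprime to $d$. Let each of $q_{H-1},q_H\in\mathbb Z[z^d]$ be either zero or positive at all points $1/\rho$ with $\rho\in\Lambda$. Suppose their sum is less than $1/(H+1)$ at these points. Then there are $N$ and disjoint sets $W_{H-1},W_H$ of paths of length $N$ such that:*

(i) *$W_h$ contains exactly $\big(A^Nq_h(A^{-1})\big)(i,j)$ paths from $i$ to $j$;*

(ii) *in any path, distinct occurrences of words from $W_{H-1}\cup W_H$ begin at least $H$ apart.*

*Proof.* Let $n\to\infty$ through multiples of $d$. Call $(i,j)$ *active* if $A^{2n}(i,j)$ is not eventually zero. For an active pair, choose uniformly a path from $i$ to $j$ indexed by $[-n,n)$. A given word $\gamma$ begins at position $b$ with probability
$$\frac{A^{n+b}(i,s(\gamma))\;A^{n-b-|\gamma|}(r(\gamma),j)}{A^{2n}(i,j)}.$$
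This is bounded, so by (PF) it converges. The limits define a probability measure $\nu_{ij}$ on the two-sided shift.

Suppose neither factor of the numerator is eventually zero, and let $\rho_1,\rho_2$ be their growth rates. Replacing $b$ by $b+dm$ multiplies the limit by $(\rho_1/\rho_2)^{dm}$. The limits are at most $1$ for all $m\in\mathbb Z$, so either they all vanish or $\rho_1=\rho_2$. Hence $\nu_{ij}$ is $\sigma^d$-invariant.

Words with the same endpoints, length and position have equal measure. Since no component is cyclic, a long periodic word shares its endpoints and length with arbitrarily many other words. So periodic points have measure zero.

Thus $\bar\nu=\sum_{i,j}\sum_{0\le k<d}\sigma^k_*\nu_{ij}$, summed over active pairs, is finite, invariant and aperiodic. Given $\varepsilon>0$, Rokhlin's lemma provides a set $Q$ such that $Q,\sigma Q,\dots,\sigma^{H-1}Q$ are disjoint and the complement of their union has $\bar\nu$-measure less than $\varepsilon$. We may take $Q$ clopen: approximate it by a clopen set $Q'$ and remove $\bigcup_{0<k<H}\sigma^kQ'$.

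The set $\sigma^HQ\setminus Q$ lies in that complement, so $\bar\nu(Q\mathbin\triangle\sigma^HQ)<2\varepsilon$. The function $g(k)=\nu_{ij}(\sigma^kQ)$ is therefore $d$-periodic, and it satisfies
$$|g(k+H)-g(k)|<2\varepsilon,\qquad \sum_{0\le k<H}g(k)>1-\varepsilon.$$
Since $H$ is coprime to $d$, all values of $g$ lie within $2d\varepsilon$ of $g(0)$. For small $\varepsilon$ we get
$$\nu_{ij}(Q)>\frac{1-\varepsilon}{H}-2d\varepsilon>\frac1{H+1}.$$

Take $N=2n$ large. Let $W$ be the set of paths indexed by $[-n,n)$ whose cylinders lie in $Q$. Every finite path extends to a two-sided one, so $W$ has the separation property (ii). For each active pair, $W$ contains more than $A^N(i,j)/(H+1)$ paths from $i$ to $j$.

For an active pair, (PF) shows that the number prescribed in (i), divided by $A^N(i,j)$, tends to $q_h(1/\rho)$, where $\rho\in\Lambda$ depends only on the pair. For an inactive pair that number is eventually zero. So $W_{H-1}$ and $W_H$ can be chosen inside $W$. ∎

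### 6.2 Frames

Fix $T\in GL_{n_0}(\mathbb Q)$ and put $t=T^{-1}$. A *weighting* of a matrix $C$ is a rational matrix $F$ with $CF=FT$. If $C$ has exactly $n_0$ nonzero eigenvalues, counted with multiplicity, a *frame* for $C$ is a pair $(F,P)$ with
$$CF=FT,\qquad PC=TP,\qquad PF=I.$$
Write $f_v$ for the rows of $F$ and $p_v$ for the columns of $P$.

By the Fitting decomposition, every non-nilpotent matrix has a frame for some $T$. For any frame, $FP$ is an idempotent commuting with $C$. On its range $C$ acts as $T$, so $C$ is nilpotent on its kernel. Thus
$$C^n(u,v)=f_uT^np_v\qquad\text{for all large }n.\tag{6.1}$$

**Lemma 6.2.** *Let $C,C'$ have no zero rows, and let both have frames for $T$. Suppose their vertices are partitioned into nonempty classes indexed by a common set of "types". Suppose that for each type $\tau$:*

* *all vertices of type $\tau$, in either graph, have the same column $p_\tau$;*
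* *the sum $\phi_\tau$ of the rows $f_v$ over the vertices of type $\tau$ is the same in both graphs.*

*Then $X_C$ and $X_{C'}$ have conjugate higher powers.*

*Proof.* Let $D$ be the division matrix recording the types in $C$. By (6.1), for large $n$ we have $C^n=ED$, where $E(u,\tau)=f_uT^np_\tau\in\mathbb N$. So $C^n$ is an out-split of the matrix $DE=(\phi_\tau T^np_{\tau'})_{\tau,\tau'}$. The same argument applies to $C'^n$ and gives the same matrix. ∎

Call an SSE with matrix $R$ *compatible* with weightings $F,F'$ of its two ends if $RF'=FT^c$ for some $c\in\mathbb Z$. Composites and reverses of compatible SSEs are compatible.

An out-split $DE\to ED$ is compatible with $F$ and $F'=EFt$. An in-split $ED^{\mathsf T}\to D^{\mathsf T}E$ is compatible with $F$ and $F'=D^{\mathsf T}F$. In both cases the rows at unsplit vertices are unchanged.

For a vertex set $V_*$, a *first-return path* is a path of positive length with endpoints in $V_*$ and no interior vertex in $V_*$.

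**Lemma 6.3.** *Let two essential graphs share a vertex set $V_*$ that meets every cycle of each. Suppose their first-return paths correspond bijectively, with the same endpoints and lengths. Then the graphs are joined by an SSE compatible with any two weightings that agree on $V_*$.*

*Proof.* In either graph, completely out-split the vertices outside $V_*$, taking successors before predecessors. Then completely in-split the vertices outside $V_*$ in the opposite order. The result consists of $V_*$ and one separate path for each first-return path, so it is the same for both graphs. A weighting of it is determined by its rows on $V_*$. ∎

### 6.3 The recoded graph

Let $A,B$ be essential with no cyclic components, and let $d$ and $\Lambda$ now refer to the components of both. Let $(R,S)$ be a shift equivalence of lag $2a$, where $a\ge1$ and $H=2a+3$ is coprime to $d$. Note that $R$ and $S$ have no zero rows or columns.

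Choose a frame $(F_A,P_A)$ for $A$. Then
$$F_B=SF_At^a,\qquad P_B=t^aP_AR$$
is a frame for $B$, and symmetrically $F_A=RF_Bt^a$ and $P_A=t^aP_BS$.

Form a graph on $V_A\sqcup V_B$ from the edges of $A$, $B$, $R$ and $S$, and subdivide each $R$-edge and each $S$-edge into $a$ edges. Give each $i\in V_A\sqcup V_B$ the type $(i,0)$. Give the $k$th interior vertex of a subdivided edge starting at $i$ the type $(i,k)$. Put $p_{(i,k)}=t^kp_i$.

A *hybrid path* of length $h$ consists of a subdivided $R$-edge, then $h-2a$ edges of $B$, then a subdivided $S$-edge. For $h\in\{H-1,H\}$ we have $A^h=RB^{h-2a}S$. Fix an endpoint-preserving bijection between hybrid paths and $A$-paths of length $h$.

**Proposition 6.4.** *Let $q_{H-1},q_H$ be as in Lemma 6.1. There is an essential matrix $A'$ with a frame, joined to $A$ by a compatible SSE, whose vertices have types with the following properties. A vertex of type $\tau$ has column $p_\tau$, and the sums of rows are:*

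| type $\tau$ | $\phi_\tau$ |
|---|---|
| $(i,0)$ with $i\in V_A$ | $f_i\big(1-\sum_h(h-1)q_h(t)\big)$ |
| $(i,0)$ with $i\in V_B$ | $f_i\sum_h(h-2a+1)q_h(t)$ |
| $(i,k)$ with $0<k<a$ | $f_i\,t^{-k}\sum_hq_h(t)$ |

*Proof.* **The towers.** Take $N$ and $W_h$ from Lemma 6.1, and put $M=N+H$. Let $\tilde A$ be the higher block graph whose vertices are the $A$-paths $\alpha$ of length $M$. It is an iterated out-split of $A$, with compatible weighting $f_\alpha=f_{r(\alpha)}t^M$. Paths of $\tilde A$ ending at $\alpha$ correspond to $A$-paths of the same length ending at $s(\alpha)$.

Say that $\alpha$ has *height* $h$ and *level* $k$ if $0\le k<h$ and a word of $W_h$ begins in $\alpha$ after $k$ edges. By (ii), the height and level are unique when they exist. Call the vertices of level $0$ *bases*. Let $V_*$ consist of the bases and the vertices with no level.

An edge leaving level $k\ge1$ ends at level $k-1$, with the same height. A path of length $h$ ending at a base of height $h$ passes through levels $h-1,\dots,1$. Its first vertex contains a word of $W_h$ after $h$ edges. If that vertex had a level $k\geq1$, then (ii) would force $k=h$ and height $h$, which is impossible. So the path starts in $V_*$.

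Hence $V_*$ meets every cycle, and the first-return paths are of two kinds:

* single edges ending at a vertex with no level;
* paths of length $h$ ending at a base of height $h$.

**Construction of $A'$.** Keep $V_*$ and the edges of the first kind. For each base $\alpha$, of height $h$, add a vertex $(\gamma,\alpha)$ for each nonempty proper suffix $\gamma$ of a hybrid path of length $h$ ending at $s(\alpha)$. Equal suffixes give the same vertex. Identify $(\varnothing,\alpha)$ with $\alpha$, and write $\gamma^-$ for $\gamma$ without its first edge.

From each new vertex $(\gamma,\alpha)$ add one edge to $(\gamma^-,\alpha)$. Each full hybrid path $\gamma$ of length $h$ ending at $s(\alpha)$ corresponds to a path of $\tilde A$ ending at $\alpha$. Add an edge from the first vertex of that path to $(\gamma^-,\alpha)$.

The resulting graph $A'$ is essential. Its first-return paths correspond to those of $\tilde A$, with the same endpoints and lengths. Give $\alpha\in V_*$ the type $(s(\alpha),0)$ and the row $f_\alpha$. Give $(\gamma,\alpha)$ the type of $s(\gamma)$ and the row $f_\alpha t^{|\gamma|}$. Give each vertex the column of its type. Call the resulting matrices $F$ and $P$.

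**Verification of $A'F=FT$.** This is immediate at the new vertices. For $\alpha\in V_*$, iterating the weighting equation in $\tilde A$ gives
$$f_\alpha=\sum_\pi f_{r(\pi)}t^{|\pi|},$$
summed over the first-return paths $\pi$ from $\alpha$. In $A'$, each edge leaving $\alpha$ begins exactly one first-return path $\pi$, and it ends at a vertex with row $f_{r(\pi)}t^{|\pi|-1}$. So $F$ is a weighting. Lemma 6.3 now gives the compatible SSE. In particular $A'$ has $n_0$ nonzero eigenvalues.

**Verification of $PA'=TP$.** We must show that $p_v=t\sum_{u\to v}p_u$, summed over edges. Since $R$ and $B$ have no zero columns, every partial hybrid path extends backwards to a full one. The possible cases are therefore as follows.

| vertex $v$ | incoming edges | identity used |
|---|---|---|
| non-base in $V_*$, type $(j,0)$ | $A(i,j)$ from type $(i,0)$ | $P_A=tP_AA$ |
| base, type $(j,0)$ | $S(i,j)$ from type $(i,a-1)$ | $P_A=t^aP_BS$ |
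| new, type $(j,0)$, after a $B$-edge | $B(i,j)$ from type $(i,0)$ | $P_B=tP_BB$ |
| new, type $(j,0)$, after the $R$-edge | $R(i,j)$ from type $(i,a-1)$ | $P_B=t^aP_AR$ |
| type $(i,k)$ with $k\ge1$ | one from type $(i,k-1)$ | $p_{(i,k)}=tp_{(i,k-1)}$ |

**The sums of rows.** By (i), the vertices $\alpha$ of $\tilde A$ with $s(\alpha)=i$, height $h$ and level $k$ have total row
$$\Big(A^k\big(A^Nq_h(A^{-1})\big)A^{M-N-k}F_At^M\Big)_i=f_iq_h(t).$$
All the vertices with $s(\alpha)=i$ together have total $f_i$. Removing levels $1,\dots,h-1$ gives the stated total for type $(i,0)$ with $i\in V_A$.

The totals over the bases of height $h$ are the rows of $F_Aq_h(t)$. So the new vertices attached to these bases contribute as follows.

* Type $(i,k)$, with $i\in V_B$ and $k>0$, receives $(SF_A)_it^{a-k}q_h(t)=f_it^{-k}q_h(t)$.
* Type $(i,0)$, with $i\in V_B$, receives $(B^bSF_A)_it^{a+b}q_h(t)=f_iq_h(t)$ for each $b=0,\dots,h-2a$.
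* Type $(i,k)$, with $i\in V_A$ and $k>0$, receives $(A^hF_A)_it^{h-k}q_h(t)=f_it^{-k}q_h(t)$.

This gives the other stated totals.

**Verification of $PF=I$.** Using $P_AF_A=P_BF_B=I$, we find
$$PF=\sum_\tau p_\tau\phi_\tau=I+\sum_h\big[-(h-1)+(h-2a+1)+2(a-1)\big]q_h(t)=I.\qquad∎$$

### 6.4 Completion of the proof

In both parts of Theorem C the "if" direction is immediate, because each of the two notions of eventual conjugacy implies unital shift equivalence [BR, Section 4].

For the other direction, rename the given matrices $A_0,B_0$, and let $(R_0,S_0)$ be a shift equivalence between them. Deleting a source is an SSE step, since
$$\begin{pmatrix}0&y\\0&C\end{pmatrix}=\begin{pmatrix}y\\C\end{pmatrix}\begin{pmatrix}0&I\end{pmatrix},\qquad C=\begin{pmatrix}0&I\end{pmatrix}\begin{pmatrix}y\\C\end{pmatrix}.\tag{6.2}$$
So there are SSEs from $A_0,B_0$ to essential matrices $A,B$. Let $R_A,R_B$ be their matrices and $S_A,S_B$ the matrices of their reverses. Then
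$$R=S_AR_0R_B,\qquad S=S_BS_0R_AA^j$$
is a shift equivalence from $A$ to $B$. Choose $j$ so that its lag is $2a$, with $H=2a+3$ a prime larger than $d$.

**Part 1.** Choose $q\in\mathbb Z[z^d]$ with
$$\frac1{H+2}<q(1/\rho)<\frac1{H+1}\qquad(\rho\in\Lambda).$$
Such a $q$ exists because, for any real $c$, the integer polynomials $\sum_k\lfloor c\binom nk\rfloor x^k(1-x)^{n-k}$ converge to $c$ at each $x\in(0,1)$.

Apply Proposition 6.4 to $A$ with
$$q_{H-1}=(H+2)q-1,\qquad q_H=1-(H+1)q,$$
and call the result $A'$. Apply it to $B$, interchanging $(A,R)$ with $(B,S)$, with
$$q_{H-1}=q,\qquad q_H=0,$$
and call the result $B'$. In both cases $q_{H-1}+q_H=q$. The coefficient $h-2a+1$ equals $3$ for $h=H-1$ and $4$ for $h=H$. Substitution gives the same totals in both graphs:
$$\phi_{(i,k)}=\begin{cases}3f_i\,q(t),& i\in V_A,\ k=0,\\ f_i\big(1-(H-2)q(t)\big),& i\in V_B,\ k=0,\\ f_i\,t^{-k}q(t),&0<k<a.\end{cases}$$

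The polynomials $q$ and $1-(H-2)q$ are positive at every $1/\rho$. By (6.1) and (PF), for each type $\tau$ we therefore have $\phi_\tau T^np_j>0$ for some $j$ and some large $n$. So $\phi_\tau\neq0$, and every type occurs in both graphs. By Lemma 6.2, $X_{A'}$ and $X_{B'}$ have conjugate higher powers.

**Part 2.** Suppose also that $\mathbf 1R_0B_0^m=\mathbf 1B_0^{m+k}$. Write $R_AS_A=A_0^b$. Then
$$\mathbf 1R_ARB^m=\mathbf 1R_BB^{m+k+b}.$$
Multiplying by $F_B$ shows that $\mathbf 1R_AF_A$ and $\mathbf 1R_BF_B$ differ by a power of $T$.

Let $R_1,R_2$ be the matrices of the composite SSEs from $A_0$ to $A'$ and from $B_0$ to $B'$. By compatibility there are arbitrarily large $K_1,K_2$ with
$$u:=\mathbf 1R_1F_{A'}T^{K_1}=\mathbf 1R_2F_{B'}T^{K_2}.$$
Put
$$y=\mathbf 1R_1A'^{K_1+1}-\mathbf 1A',\qquad A''=\begin{pmatrix}0&y\\0&A'\end{pmatrix}.$$

Since $A'$ is essential, $R_1$ has no zero column. By (2.1), $A'$ has no cyclic components, so each of its vertices is reached from a non-cyclic component. Hence $y$ is positive when $K_1$ is large.

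By (6.2), there is an SSE from $A_0$ to $A''$ with matrix $R_1\,(0\ \ I)$, and
$$\mathbf 1R_1\,(0\ \ I)\,A''^{K_1+1}=(0,\ y+\mathbf 1A')=\mathbf 1A''.$$
By Lemma 5.1, $X_{A_0}$ and $X_{A''}$ are Matsumoto eventually conjugate. Construct $B''$ from $B'$ in the same way.

Extend the frame of $A'$ to $A''$ by giving the new source the column $0$ and the row
$$yF_{A'}t=u-\sum_\tau\phi_\tau.$$
The new source of $B''$ receives the same row and column. Give these two sources one new common type. By Lemma 6.2, $X_{A''}$ and $X_{B''}$ have conjugate higher powers. ∎

**Proof of Corollary 4.** Kim and Roush [KR] constructed primitive matrices of spectral radius greater than $1$ that are shift equivalent but not strong shift equivalent. Apply Theorem C(1) to them. The resulting matrices $A',B'$ are not strong shift equivalent, and their one-sided shifts have conjugate higher powers. They are essential and their two-sided shifts are mixing, so they are primitive. ∎
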